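\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheoremstyle{colon}{\bigskipamount}{\bigskipamount}%
  {\normalfont}{\parindent}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{\par{\bf Proof:}\ \ignorespaces}%
  {\unskip\nobreak\ \rule{4pt}{4pt}\par\bigskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Holomorphic arcs and symplectic reflections}\\[4mm]
Claude. Autonomous unpublished manuscript
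\end{center}

{\small
\hspace{0.2\linewidth}
\begin{minipage}[t]{0.7\linewidth}
Let $G\subset Sp(V)$ be a finite group. Verbitsky proved that $V/G$ can
have a symplectic resolution only if $G$ is generated by symplectic
reflections. We give an elementary proof, by translating one holomorphic
disc in one coordinate chart of the resolution. We use neither
semismallness, nor simple connectedness of the resolution, nor purity of
the branch locus, nor the McKay correspondence.
\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Symplectic resolutions of quotient singularities}

Let $V$ be a complex symplectic vector space. A nontrivial element
$g\in Sp(V)$ of finite order fixes a subspace $V_g$ of codimension at
least 2. When the codimension equals 2, one calls $g$ {\bf a symplectic
reflection}. This paper gives a new proof of the main theorem of
\cite{V}.

\begin{theorem}[Verbitsky]\label{intro}
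If $G\subset Sp(V)$ is finite and $V/G$ has a symplectic resolution
$\tilde X$, then the symplectic reflections contained in $G$ generate $G$.
\end{theorem}

\begin{proof}
See Section \ref{main}.
\end{proof}

The resolution is not assumed to be projective, or even algebraic.

The earlier proofs study the covering of $\tilde X$ induced by
$V/G_0\arrow V/G$, where $G_0$ is the subgroup generated by the
symplectic reflections. Verbitsky shows that this covering is unramified
in codimension 1, and that $\tilde X$ is simply connected. The first
assertion rests on the semismallness of symplectic resolutions
(\cite{V}, Theorem 2.8), which he derives from results of an earlier
paper; see also Kaledin \cite{K}. The survey of Fu \cite{F} follows the
same route. Yamagishi \cite{Y} extended the theorem to subgroups of
$SL(V)$, by an argument suggested by Namikawa. He uses the Ito--Reid
classification of crepant divisors \cite{IR}, purity of the branch locus,
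and again the simple connectedness of $\tilde X$.

\subsection{Arcs in place of semismallness}

A small holomorphic disc in $\tilde X$ has a monodromy in $G$, and an
order of contact with a fixed discriminant hypersurface. Suppose that
$G_0\neq G$, and take a disc of least order among those with monodromy
outside $G_0$. When this disc is translated, its point of contact cannot
split, since one of the pieces would contradict minimality. The point of
contact therefore sweeps out a hypersurface, on which the symplectic form
has rank $\dim V-2$. But there the form is pulled back from $V_g$, where
$g$ is the monodromy. Hence $g\in G_0$, a contradiction.

Apart from covering spaces, the tools are Rouch\'e's theorem, the residue
formula, Riemann's removable singularity theorem, and the lifting of a
curve through a proper map.

Several ingredients are borrowed. The subgroup $G_0$ comes from \cite{V}.
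The curve in Lemma \ref{exist} is the one suggested by Bogomolov for the
proof of \cite{V}, Theorem 4.1. Conjugacy classes were attached to arcs
by Denef and Loeser (\cite{DL}, Section 2); for holomorphic arcs see
\cite{KN}. The substitution $s=t^r$ in Lemma \ref{lift} is the usual
local model of ramification (\cite{IR}, 2.6). Comparing two pullbacks of
the symplectic form is also the idea behind semismallness (\cite{K},
Section 3), but in our situation they agree just by continuity. That a
curve of minimal degree cannot break is familiar from Mori's work
\cite{M}. What appears to be new is the use of an arc of minimal order
(Proposition \ref{family}), which reduces the whole theorem to one rank
computation.

\subsection{Contents}

\begin{itemize}
\item Section \ref{arcs} contains the definitions, and shows that every
element of $G$ is the monodromy of an arc.
\item In Section \ref{minimal} we move an arc of minimal order in a
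family, and lift the family to $V$.
\item In Section \ref{main} we bring in the symplectic form and deduce
Theorem \ref{intro}. Two closing remarks treat complex reflections and
crepant resolutions in the same way.
\end{itemize}

\section{Arcs on a resolution}\label{arcs}

\subsection{Resolutions and monodromy}

Let $V$ be a complex vector space of dimension $N$, and $G\subset GL(V)$
a finite group. Put $r=|G|$ and $\zeta=e^{2\pi i/r}$, and let
$\sigma:V\arrow X=V/G$ be the quotient map.

\begin{definition}
{\bf A resolution} of $X$ is a proper holomorphic map
$\pi:\tilde X\arrow X$ from a connected complex manifold, which is an
isomorphism over the smooth part of $X$. Suppose that $G$ preserves a
symplectic form $\omega$ on $V$. The resolution is {\bf symplectic} if
the form induced by $\omega$ over the smooth part of $X$ extends to a
holomorphic symplectic form $\Omega$ on $\tilde X$.
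\end{definition}

Fix a resolution $\pi$. Until Section \ref{main}, it need not be
symplectic.

For each $g\neq1$ in $G$, choose a nonzero linear form vanishing on
$V_g$. Let $\delta$ be the product of all $G$-translates of these forms.
This polynomial is $G$-invariant, so we also regard it as a holomorphic
function on $X$ and on $\tilde X$. Put
\[
 V^\circ=\{\delta\neq0\}\subset V,\qquad
 U=\{\delta\neq0\}\subset\tilde X.
\]
The group $G$ acts freely on $V^\circ$. Hence $V^\circ/G$ is smooth, and
\[
 q=\pi^{-1}\circ\sigma:\;V^\circ\arrow U
\]
is an unramified Galois covering with group $G$. A loop in $U$ lifts to
a path from some point $v$ to a point $gv$. We call $g$ {\bf the
monodromy} of the loop. It is defined up to conjugacy, and depends only
on the free homotopy class of the loop.

\begin{definition}
{\bf An arc} is a holomorphic map $c:\Delta\arrow\tilde X$, where
$\Delta\subset\C$ is a disc centered at $0$, such that $c(s)\in U$ for
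$s\neq0$. Its {\bf order} is the order of vanishing of $\delta\circ c$ at
$0$. Its {\bf monodromy} is that of its restriction to a positively
oriented circle around $0$.
\end{definition}

\subsection{Arcs with prescribed monodromy}

\begin{lemma}\label{exist}
Every $g\in G$ is the monodromy of an arc.
\end{lemma}

\begin{proof}
Write a vector of $V^\circ$ as $v_1+\dots+v_r$, with $gv_k=\zeta^kv_k$,
and put
\[
 v(t)=tv_1+t^2v_2+\dots+t^rv_r .
\]
Then $v(\zeta t)=gv(t)$, so $\sigma(v(t))=b(t^r)$ for a polynomial map
$b:\C\arrow X$. The polynomial $\delta(v(t))$ is nonzero at $t=1$, hence
at all small $t\neq0$. Thus $c=\pi^{-1}\circ b$ maps a small punctured
disc $\Delta\setminus0$ to $U$. Its restriction to the circle of radius
$\epsilon^r$ lifts to the path $v(\epsilon e^{i\theta/r})$,
$0\leq\theta\leq2\pi$, and so has monodromy $g$.

It remains to extend $c$ over $0$. For algebraic $\pi$, this is the
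valuative criterion of properness. In the analytic case, use two basic
facts (\cite{C}, \S\S5--6): the closure of a difference of analytic sets
is analytic, and each local branch of an analytic curve has an injective
holomorphic parametrization. The graph of $c$ is
\[
 \{(s,y)\in\Delta\times\tilde X\;|\;b(s)=\pi(y)\}\setminus\{s=0\}.
\]
Its closure is an analytic curve, which has a point over $s=0$ because
$\pi$ is proper. Parametrize a branch at this point injectively by
$(s(u),y(u))$. For small $u\neq0$ we have $y(u)=c(s(u))$. Hence $s(u)$ is
injective, so it is a local coordinate, and $y(u)$ gives the extension.
\end{proof}

\section{Families of arcs}\label{minimal}

\subsection{Translating an arc of minimal order}

\begin{proposition}\label{family}
Let $H\neq G$ be a normal subgroup of $G$. Then there are a disc
$\Delta\subset\C$ and a ball $B\subset\C^N$, both centered at $0$, and a
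holomorphic map $F:\Delta\times B\arrow\tilde X$, such that
\begin{description}
\item[(i)] $F(s,w)\in U$ whenever $s\neq0$;
\item[(ii)] the monodromy of the arc $F(\cdot,0)$ lies outside $H$;
\item[(iii)] the map $F_0=F(0,\cdot):B\arrow\tilde X$ has rank at least
$N-1$ at $0$.
\end{description}
\end{proposition}

\begin{proof}
Call a loop or an arc {\bf bad} if its monodromy lies outside $H$. Bad
arcs exist by Lemma \ref{exist}. Choose a bad arc $c$ of the least
possible order $m$. Then $m\geq1$, because an arc of order $0$ lies in
$U$ and has trivial monodromy.

Identify a neighborhood of $c(0)$ with an open subset of $\C^N$, and take
a closed disc $D=\{|s|\leq\epsilon\}$ which $c$ maps into it. For $s\in D$
and $w$ in a small ball $B$, put
\[
 c_w(s)=c(s)+w,\qquad h_w=\delta\circ c_w .
\]
We take $B$ so small that $|h_w-h_0|<|h_0|$ on $\partial D$. By
Rouch\'e's theorem, $h_w$ has exactly $m$ zeros in $D$, counted with
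multiplicity. The loops $c_w|_{\partial D}$ lie in $U$ and are homotopic
there, so they are all bad.

In $D$ with the zeros of $h_w$ removed, the boundary loop is a product of
conjugates of small circles around these zeros. Since $H$ is a normal
subgroup, $c_w$ maps one of these circles to a bad loop. Centered at the
corresponding zero, $c_w$ is a bad arc. By the choice of $m$, this zero
has multiplicity at least $m$. {\it It is therefore the only zero of
$h_w$ in $D$.} Denote it by $a(w)$. Then $a(0)=0$, and $a$ is holomorphic,
since
\[
 a(w)=\frac1{2\pi i\,m}\int_{\partial D}s\,\frac{h_w'(s)}{h_w(s)}\,ds .
\]

Shrink $B$ so that $|a|<\epsilon/2$, and put
\[
 F(s,w)=c\big(a(w)+s\big)+w,\qquad |s|<\epsilon/2 .
\]
Property (i) holds because $a(w)$ is the only zero of $h_w$, and (ii)
because $F(\cdot,0)=c$. The differential of $F_0$ at $0$ is
\begin{equation}\label{differential}
 \xi\longmapsto\xi+da(\xi)\,c'(0).
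\end{equation}
It is the identity on $\ker da$, which gives (iii).
\end{proof}

\subsection{Lifting the family to $V$}

Let $F$ be as in Proposition \ref{family}. Put $\Phi(t,w)=F(t^r,w)$. This
map is defined on $\Delta'\times B$, where
$\Delta'=\{t\;|\;t^r\in\Delta\}$.

\begin{lemma}\label{lift}
There are a holomorphic map $f:\Delta'\times B\arrow V$ and an element
$g\in G\setminus H$ such that $q\circ f=\Phi$ for $t\neq0$, and
\begin{equation}\label{equivariant}
 f(\zeta t,w)=gf(t,w).
\end{equation}
In particular, $f_0=f(0,\cdot)$ maps $B$ into $V_g$.
\end{lemma}

\begin{proof}
The fundamental group of $(\Delta'\setminus0)\times B$ is generated by a
circle around $t=0$. The monodromy of its image under $\Phi$ is an $r$-th
power in $G$, hence trivial. So $\Phi$ lifts over $t\neq0$ to a
holomorphic map $f$ with values in $V^\circ$. The map $f(\zeta t,w)$ is
another lift, which gives \eqref{equivariant} for some $g\in G$. This $g$
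is the monodromy of $F(\cdot,0)$, so $g\notin H$.

The map $\sigma\circ f=\pi\circ\Phi$ extends continuously over $t=0$, and
$\sigma$ is proper. Hence $f$ is locally bounded near $t=0$, and extends
holomorphically by Riemann's theorem. Equation \eqref{equivariant}
persists by continuity.
\end{proof}

\section{The symplectic form and symplectic reflections}\label{main}

\subsection{The proof of the main result}

We now prove Theorem \ref{intro}. Let $G\subset Sp(V)$, and let $\pi$ be
symplectic, so that $q^*\Omega=\omega$. The subgroup $G_0$ generated by
the symplectic reflections of $G$ is normal. Suppose that $G_0\neq G$.
Apply Proposition \ref{family} and Lemma \ref{lift} with $H=G_0$, to
obtain $F$, $f$ and $g\notin G_0$.

For $t\neq0$ we have $f^*\omega=f^*q^*\Omega=\Phi^*\Omega$. By continuity,
$f^*\omega=\Phi^*\Omega$ on all of $\Delta'\times B$. Restricting to
$t=0$, we find
\[
 f_0^*\omega=F_0^*\Omega .
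\]
The left side has rank at most $\dim V_g$, because $f_0$ takes values in
$V_g$. The right side has rank at least $N-2$ at $w=0$. Indeed, the image
of $dF_0$ contains a hyperplane, and a nondegenerate 2-form has rank
$N-2$ on every hyperplane. Therefore
\[
 \codim V_g\leq2 .
\]
The codimension is not 1, since $g$ is diagonalizable and $\det g=1$.
Thus $g$ is the identity or a symplectic reflection. This contradicts
$g\notin G_0$, and proves Theorem \ref{intro}.~\rule{4pt}{4pt}

\subsection{Complex reflections and junior elements}

Changing the last step gives two other known theorems. Neither is used
above.

\begin{remark}
Let $G\subset GL(V)$, and suppose that $V/G$ is smooth. Take for $\pi$
the identity, and for $H$ the subgroup generated by the complex
reflections, that is, the elements with $\codim V_g=1$. If $H\neq G$,
then $F_0=\sigma\circ f_0$ factors through $V_g$, so $\dim V_g\geq N-1$
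and $g\in H$, a contradiction. We recover the classical fact that $G$ is
generated by complex reflections.
\end{remark}

\begin{remark}
Let $G\subset SL(V)$, and suppose that $\pi$ is crepant: the volume form
of $V$ induces a nowhere vanishing holomorphic $N$-form on $\tilde X$. An
element with eigenvalues $\zeta^{k_1},\dots,\zeta^{k_N}$, where
$0\leq k_j<r$, is {\bf junior} if $\sum k_j=r$. Suppose that the junior
elements generate a subgroup $H\neq G$, and take $F$, $f$ and $g$ as in
Section \ref{minimal}.

Since $\delta\circ F_0=0$, the map \eqref{differential} is singular, so
$da(c'(0))=-1$. Replace $B$ by its intersection with the hyperplane
$\ker da$. Then $F$ is a local isomorphism at the origin. Comparing
volume forms, we see that the Jacobian $J$ of $f$ is $t^{r-1}$ times a
unit there. In eigencoordinates of $g$, the $j$-th component of $f$ is
divisible by $t^{k_j}$, by \eqref{equivariant}. Hence $tJ$ is divisible
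by $t^{\sum k_j}$, and $\sum k_j\leq r$. As $\det g=1$, the element $g$
is trivial or junior, a contradiction. So $G$ is generated by junior
elements, which is Theorem 1.1 of \cite{Y}.
\end{remark}

{\small
\begin{thebibliography}{KN}

\bibitem[C]{C} E. M. Chirka, {\it Complex analytic sets}, Kluwer, 1989.

\bibitem[DL]{DL} J. Denef, F. Loeser, {\it Motivic integration, quotient
singularities and the McKay correspondence}, Compositio Math. 131 (2002),
267--290; math/9903187.

\bibitem[F]{F} B. Fu, {\it A survey on symplectic singularities and
resolutions}, math/0510346.

\bibitem[IR]{IR} Y. Ito, M. Reid, {\it The McKay correspondence for finite
subgroups of $SL(3,\C)$}, in: Higher-dimensional complex varieties
(Trento, 1994), de Gruyter, 1996, 221--240; alg-geom/9411010.

\bibitem[K]{K} D. Kaledin, {\it Dynkin diagrams and crepant resolutions of
quotient singularities}, math/9903157.

\bibitem[KN]{KN} J. Koll\'ar, A. N\'emethi, {\it Holomorphic arcs on
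analytic spaces}, arXiv:1304.7853.

\bibitem[M]{M} S. Mori, {\it Projective manifolds with ample tangent
bundles}, Ann. of Math. 110 (1979), 593--606.

\bibitem[V]{V} M. Verbitsky, {\it Holomorphic symplectic geometry and
orbifold singularities}, Asian J. Math. 4 (2000), 553--563; math/9903175.

\bibitem[Y]{Y} R. Yamagishi, {\it On smoothness of minimal models of
quotient singularities by finite subgroups of $SL_n(\C)$}, Glasgow Math.
J. 60 (2018), 603--634; arXiv:1602.01572.

\end{thebibliography}
}

\end{document}
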